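\documentclass[12pt]{amsart}

\usepackage{amsthm,amssymb,amsmath}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\Acal{\mathcal{A}}
\def\Rbb{\mathbb{R}}
\def\setm{\setminus}

\begin{document}

\title[Correlation inequalities on semidistributive lattices]{Correlation inequalities on\\ semidistributive lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the Four Functions Theorem of Ahlswede and Daykin to every semidistributive lattice, finite or infinite. The extension was previously known for finite congruence-uniform lattices, by work of Mayers, McConville, and Thummar. We show that it fails if only one of the two semidistributive laws is assumed. As applications, we obtain Holley's inequality and a local form of the FKG inequality on all finite semidistributive lattices, including the poset of regions of any simplicial hyperplane arrangement.
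\end{abstract}

\maketitle

\section{Introduction}

Let $L$ be a lattice. A \emph{weight} on $L$ is a function $\alpha:L\to\Rbb_{\geq 0}$. For finite sets $X,Y\subseteq L$, put $\alpha(X)=\sum_{x\in X}\alpha(x)$ and
$$X\vee Y=\{x\vee y:\ x\in X,\ y\in Y\},\qquad X\wedge Y=\{x\wedge y:\ x\in X,\ y\in Y\}.$$
Given four weights, we are interested in the inequality
\begin{equation}\label{eqn_AD}
\alpha(X)\,\beta(Y)\leq\gamma(X\vee Y)\,\delta(X\wedge Y).
\end{equation}
When $L$ is distributive, the \emph{Four Functions Theorem} of Ahlswede and Daykin \cite{AD} says that (\ref{eqn_AD}) holds for all $X$ and $Y$ as soon as it holds for singletons. It implies the correlation inequalities of Fortuin, Kasteleyn, and Ginibre \cite{FKG} and of Holley \cite{Holley}.

In this form the theorem is false in every nondistributive lattice. Indeed, such a lattice has elements $x$ and $y\neq z$ with $x\vee y=x\vee z$ and $x\wedge y=x\wedge z$, and the constant weights $1$ violate (\ref{eqn_AD}) for $X=\{x\}$ and $Y=\{y,z\}$. Call a pair $(A,B)$ of nonempty finite sets \emph{tight} if $A\vee B$ and $A\wedge B$ are both singletons. Mayers, McConville, and Thummar \cite{MMT} discovered that tight pairs are the only obstruction when $L$ is a finite \emph{congruence-uniform} lattice: if (\ref{eqn_AD}) holds for tight pairs, then it holds for all pairs. From this they derived local criteria for the FKG and Holley inequalities on such lattices.

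Every congruence-uniform lattice is \emph{semidistributive}, but many semidistributive lattices of interest are not congruence-uniform. Among them are the posets of regions of certain simplicial hyperplane arrangements. It is pointed out in \cite[Section 5]{MMT} that the structural lemmas behind the local criteria need only semidistributivity, and that congruence-uniformity enters through the Four Functions Theorem. Their proof of that theorem is an induction on a sequence of interval doublings, and such a sequence exists only for congruence-uniform lattices. This leaves open whether the three inequalities hold on semidistributive lattices.

We prove that they do. Our main result, Theorem~\ref{thm_four}, is the Four Functions Theorem for an arbitrary semidistributive lattice, which need not be finite. In place of a decomposition of the lattice, we use a decomposition of the pair $(X,Y)$. Any pair that is not tight can be cut by a principal ideal and a principal filter in a way that is compatible with both joins and meets. The cut is chosen afresh for each of the smaller pairs, so no congruence of $L$ is needed.

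For a positive weight on a finite semidistributive lattice, we deduce that one inequality for each pair of upper covers of an element is necessary and sufficient for increasing functions to be positively correlated on every interval (Theorem~\ref{thm_FKG}). Small examples show that neither theorem remains true if one of the two semidistributive laws is dropped.

The paper is arranged in four further sections. In Section~\ref{sec_background}, we recall the inequalities for distributive and congruence-uniform lattices. In Section~\ref{sec_SD}, we collect the facts about semidistributive lattices that we need and construct the cut. The Four Functions Theorem is proved in Section~\ref{sec_four}. The FKG and Holley inequalities and their applications appear in Section~\ref{sec_FKG}.

\section{Correlation inequalities}\label{sec_background}

In this section, we fix terminology and state the earlier results that we generalize.

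A weight $\lambda$ on a finite poset $P$ is \emph{positively associated} if
$$\Big(\sum_{x\in P}\lambda(x)f(x)\Big)\Big(\sum_{x\in P}\lambda(x)g(x)\Big)\leq\lambda(P)\sum_{x\in P}\lambda(x)f(x)g(x)$$
for all increasing functions $f,g:P\to\Rbb$. Up to an additive constant, an increasing function is a nonnegative combination of indicator functions of order filters. Hence $\lambda$ is positively associated exactly when
\begin{equation}\label{eqn_filters}
\lambda(F)\lambda(G)\leq\lambda(F\cap G)\lambda(P)
\end{equation}
for all order filters $F$ and $G$. A probability measure $\mu$ on $P$ \emph{dominates} a probability measure $\nu$ if $\mu(F)\geq\nu(F)$ for every order filter $F$.

A weight $\lambda$ on a lattice is \emph{log-supermodular} if $\lambda(x)\lambda(y)\leq\lambda(x\vee y)\lambda(x\wedge y)$ for all $x,y$. The FKG inequality \cite{FKG} states that a log-supermodular weight on a finite distributive lattice is positively associated. Holley's inequality \cite{Holley} states that, on such a lattice, $\mu$ dominates $\nu$ provided that $\mu(x)\nu(y)\leq\mu(x\vee y)\nu(x\wedge y)$ for all $x,y$.

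Following \cite{MMT}, we say that $\lambda$ is \emph{setwise log-supermodular} if
$$\lambda(X)\lambda(Y)\leq\lambda(X\vee Y)\lambda(X\wedge Y)$$
for all finite sets $X,Y$. On any finite lattice, such a weight is positively associated \cite[Theorem A]{MMT}. The difficulty lies in verifying the hypothesis. A finite lattice is \emph{congruence-uniform} if it is built from the one-element lattice by repeatedly doubling intervals. For these lattices, Theorem~\ref{thm_four} below is \cite[Theorem B]{MMT}, the equivalence of (1) and (4) in Theorem~\ref{thm_FKG} is \cite[Theorem C]{MMT}, and Corollary~\ref{cor_holley} corresponds to \cite[Corollary 4.4 and Theorem D]{MMT}.

The only case of the classical theorem that we use is the two-element lattice, which is also the base of the proof of Ahlswede and Daykin. We include the standard argument.

\begin{lemma}[\cite{AD}]\label{lem_two}
Let $a_i,b_i,c_i,d_i$ be nonnegative numbers for $i\in\{0,1\}$. If $a_ib_k\leq c_{\max(i,k)}d_{\min(i,k)}$ for all $i,k\in\{0,1\}$, then
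$$(a_0+a_1)(b_0+b_1)\leq(c_0+c_1)(d_0+d_1).$$
\end{lemma}

\begin{proof}
Put $p=a_0b_1$, $q=a_1b_0$, $r=c_1d_0$, and $s=c_0d_1$. Since $a_0b_0\leq c_0d_0$ and $a_1b_1\leq c_1d_1$, it suffices to show that $p+q\leq r+s$. We have $p\leq r$, $q\leq r$, and $pq=(a_0b_0)(a_1b_1)\leq rs$. If $r=0$, then $p=q=0$. Otherwise $(r-p)(r-q)\geq 0$ gives $p+q\leq r+pq/r\leq r+s$.
\end{proof}

\section{Semidistributive lattices}\label{sec_SD}

A lattice is \emph{join-semidistributive} if $x\vee y=x\vee z=v$ implies $x\vee(y\wedge z)=v$. It is \emph{meet-semidistributive} if its dual is join-semidistributive, and \emph{semidistributive} if it has both properties. Each property is inherited by sublattices, and in particular by intervals. By induction, if $Z$ is a nonempty finite subset of a join-semidistributive lattice, then
\begin{equation}\label{eqn_SD}
x\vee z=v\ \text{ for all }z\in Z\qquad\text{implies}\qquad x\vee\bigwedge Z=v.
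\end{equation}

Examples of semidistributive lattices include free lattices \cite{FJN}, the lattice of torsion classes of any finite-dimensional algebra \cite{DIRRT}, and the poset of regions of any simplicial hyperplane arrangement \cite{Reading}. The first two kinds are usually infinite. Those of the third kind are finite, but they need not be congruence-uniform \cite{Reading,CEL}.

We describe tight pairs in Section~\ref{subsec_tight}. In Section~\ref{subsec_cut}, we show how to cut a pair that is not tight.

\subsection{Tight pairs}\label{subsec_tight}

If $A\wedge B=\{u\}$ and $A\vee B=\{v\}$, we call $u$ the \emph{meet} and $v$ the \emph{join} of the tight pair $(A,B)$. Both $A$ and $B$ then lie in the interval $[u,v]$. In a distributive lattice an element has at most one complement in any interval, so every tight pair consists of two singletons.

The two lemmas in this subsection are versions of \cite[Lemma 5.1]{MMT} and \cite[Proposition 2.3]{MMT}.

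\begin{lemma}\label{lem_tight}
Let $(A,B)$ be a tight pair in a semidistributive lattice, with meet $u$ and join $v$. Then
$$\Big(\bigwedge A\Big)\vee\Big(\bigwedge B\Big)=v\qquad\text{and}\qquad\Big(\bigvee A\Big)\wedge\Big(\bigvee B\Big)=u.$$
\end{lemma}

\begin{proof}
By (\ref{eqn_SD}) with $Z=A$, we have $b\vee\bigwedge A=v$ for every $b\in B$. Applying (\ref{eqn_SD}) again with $Z=B$ gives the first identity. The second is dual.
\end{proof}

A \emph{corner} of a finite lattice is a triple $(u;s,t)$ in which $s$ and $t$ are distinct elements covering $u$. Its \emph{top} is $v=s\vee t$, and its \emph{sides} are the sets
$$S=\{x:\ s\leq x<v\}\qquad\text{and}\qquad T=\{x:\ t\leq x<v\}.$$

\begin{lemma}\label{lem_corner}
Let $(u;s,t)$ be a corner of a finite semidistributive lattice, with top $v$ and sides $S,T$. Then $[u,v]$ is the disjoint union of $\{u\}$, $S$, $T$, and $\{v\}$. Moreover, $S$ and $T$ are intervals, and $(S,T)$ is a tight pair with meet $u$ and join $v$.
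\end{lemma}

\begin{proof}
Let $x\in[u,v]$. Since $s$ covers $u$, either $x\geq s$ or $x\wedge s=u$, and likewise for $t$. If $x$ lies above both $s$ and $t$, then $x=v$. If it lies above neither, then meet-semidistributivity gives $x=x\wedge(s\vee t)=u$. This proves the first assertion.

The set $S$ contains $s$, and $x\wedge t=u$ for all $x\in S$. By the dual of (\ref{eqn_SD}), we have $(\bigvee S)\wedge t=u$. Hence $\bigvee S<v$ and $S=[s,\bigvee S]$. The same argument applies to $T$.

Finally, let $x\in S$ and $y\in T$. Then $x\vee y$ lies above both $s$ and $t$, while $x\wedge y$ lies above neither. Thus $x\vee y=v$ and $x\wedge y=u$.
\end{proof}

The intervals $[u,v]$ in Lemma~\ref{lem_corner} are the intervals called \emph{pseudo-polygons} in \cite{MMT}.

\subsection{Cuts}\label{subsec_cut}

Let $X$ and $Y$ be nonempty finite subsets of a lattice $L$. A \emph{cut} of $(X,Y)$ is a pair of elements $j,m\in L$ with $j\not\leq m$ such that
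\begin{itemize}
\item every $z\in X\cup Y$ satisfies $z\leq m$ or $z\geq j$,
\item each of $X$ and $Y$ contains an element $z\leq m$, and
\item $X\cup Y$ contains an element $z\geq j$.
\end{itemize}
Since $j\not\leq m$, no element of $L$ satisfies both $z\leq m$ and $z\geq j$.

The next lemma is the key to Theorem~\ref{thm_four}. Its proof adapts the classical argument that attaches a join-prime canonical joinand to each coatom of a finite join-semidistributive lattice; see \cite{JK} and \cite{FJN}. We run that argument above the element $(\bigwedge X)\vee(\bigwedge Y)$, which prevents the cut from merely separating $X$ from $Y$.

\begin{lemma}\label{lem_cut}
Let $X$ and $Y$ be nonempty finite subsets of a join-semidistributive lattice. If $|X\vee Y|>1$, then $(X,Y)$ has a cut.
\end{lemma}

\begin{proof}
Put
$$v_0=\Big(\bigwedge X\Big)\vee\Big(\bigwedge Y\Big)\qquad\text{and}\qquad v_1=\bigvee(X\cup Y).$$
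Every element of $X\vee Y$ lies in $[v_0,v_1]$, so $v_0<v_1$. Among the subsets $Z\subseteq X\cup Y$ for which
$$m=\bigvee\big(Z\cup\{v_0\}\big)<v_1,$$
choose one that is maximal under inclusion. This is possible because the empty set has this property. Let $W=(X\cup Y)\setm Z$. Since $m<v_1$, the set $W$ is nonempty. Put $j=\bigwedge W$.

By the maximality of $Z$, we have $m\vee w=v_1$ for every $w\in W$. It follows from (\ref{eqn_SD}) that $m\vee j=v_1$, so $j\not\leq m$. The elements of $Z$ lie below $m$, and the elements of $W$ lie above $j$. This gives the first and third conditions for a cut.

If $X$ were contained in $W$, we would have $j\leq\bigwedge X\leq v_0\leq m$, a contradiction. Hence $X$ meets $Z$, and so does $Y$ for the same reason. This is the second condition.
\end{proof}

\section{The Four Functions Theorem}\label{sec_four}

We now prove the main result. Afterwards we give two direct consequences and show that both semidistributive laws are needed.

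\begin{theorem}\label{thm_four}
Let $L$ be a semidistributive lattice, not necessarily finite, and let $\alpha,\beta,\gamma,\delta$ be weights on $L$. Suppose that
$$\alpha(A)\beta(B)\leq\gamma(v)\delta(u)$$
for every tight pair $(A,B)$ with meet $u$ and join $v$. Then
$$\alpha(X)\beta(Y)\leq\gamma(X\vee Y)\delta(X\wedge Y)$$
for all finite sets $X,Y\subseteq L$.
\end{theorem}

\begin{proof}
We use induction on $|X|+|Y|$, simultaneously for all lattices and weights as in the statement. If $X$ or $Y$ is empty, then both sides vanish. If $(X,Y)$ is tight, then the inequality is the hypothesis. Otherwise $|X\vee Y|>1$ or $|X\wedge Y|>1$. Replacing $L$ by its dual and exchanging $\gamma$ with $\delta$ preserves both the hypothesis and the conclusion, so we may assume that $|X\vee Y|>1$.

By Lemma~\ref{lem_cut}, the pair $(X,Y)$ has a cut $j,m$. Define the disjoint sets
$$L_0=\{z\in L:\ z\leq m\}\qquad\text{and}\qquad L_1=\{z\in L:\ z\geq j\}.$$
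The set $L_0$ is closed downward and under joins, and the set $L_1$ is closed upward and under meets. Therefore
\begin{equation}\label{eqn_graded}
x\in L_i,\ y\in L_k\quad\text{implies}\quad x\vee y\in L_{\max(i,k)},\ x\wedge y\in L_{\min(i,k)}.
\end{equation}
For $i\in\{0,1\}$, put
$$X_i=X\cap L_i,\quad Y_i=Y\cap L_i,\quad V_i=(X\vee Y)\cap L_i,\quad U_i=(X\wedge Y)\cap L_i.$$
Since $X\cup Y\subseteq L_0\cup L_1$, property (\ref{eqn_graded}) shows that
$$X=X_0\sqcup X_1,\quad Y=Y_0\sqcup Y_1,\quad X\vee Y=V_0\sqcup V_1,\quad X\wedge Y=U_0\sqcup U_1.$$

We claim that $|X_i|+|Y_k|<|X|+|Y|$ for all $i,k\in\{0,1\}$. For $i=k=0$, this holds because $X_1\cup Y_1$ is nonempty. For $i=1$ it holds because $X_0$ is nonempty, and for $k=1$ because $Y_0$ is nonempty. The induction hypothesis and (\ref{eqn_graded}) now give
$$\alpha(X_i)\beta(Y_k)\leq\gamma(X_i\vee Y_k)\,\delta(X_i\wedge Y_k)\leq\gamma(V_{\max(i,k)})\,\delta(U_{\min(i,k)}).$$
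The desired inequality is the conclusion of Lemma~\ref{lem_two} for $a_i=\alpha(X_i)$, $b_i=\beta(Y_i)$, $c_i=\gamma(V_i)$, and $d_i=\delta(U_i)$.
\end{proof}

Daykin \cite{Daykin} proved that $|X||Y|\leq|X\vee Y||X\wedge Y|$ in a distributive lattice. The following corollary extends his inequality.

\begin{corollary}\label{cor_daykin}
Let $X$ and $Y$ be nonempty finite subsets of a semidistributive lattice. There is a tight pair $(A,B)$ with $A\subseteq X$, $B\subseteq Y$, and
$$|A||B|\geq\frac{|X||Y|}{|X\vee Y||X\wedge Y|}.$$
\end{corollary}

\begin{proof}
Let $w$ be the maximum of $|A||B|$ over tight pairs with $A\subseteq X$ and $B\subseteq Y$. For any tight pair $(A,B)$, the pair $(A\cap X,B\cap Y)$ is tight or has an empty member. Hence Theorem~\ref{thm_four} applies when $\alpha$ and $\beta$ are the indicator functions of $X$ and $Y$, and $\gamma=w$ and $\delta=1$ are constant.
\end{proof}

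\begin{corollary}\label{cor_tilt}
Let $\lambda$ and $\mu$ be weights on a semidistributive lattice. If $\lambda$ is setwise log-supermodular and $\mu$ is log-supermodular, then the pointwise product $\lambda\mu$ is setwise log-supermodular.
\end{corollary}

\begin{proof}
For a tight pair $(A,B)$ with meet $u$ and join $v$, we have
$$\sum_{a\in A,\,b\in B}\lambda(a)\lambda(b)\mu(a)\mu(b)\leq\lambda(A)\lambda(B)\mu(v)\mu(u)\leq\lambda(v)\lambda(u)\mu(v)\mu(u).$$
Now apply Theorem~\ref{thm_four} with all four weights equal to $\lambda\mu$.
\end{proof}

\begin{example}\label{ex_one_law}
Let $L$ consist of the set $E=\{1,2,p,q\}$ together with the twelve subsets of $E$ that do not contain both $p$ and $q$, ordered by inclusion. Meets in $L$ are intersections. The join $x\vee y$ is $E$ if $\{p,q\}\subseteq x\cup y$, and it is $x\cup y$ otherwise.

This lattice is join-semidistributive. To see this, suppose that $x\vee y=x\vee z$, and recall that $x\cup(y\cap z)=(x\cup y)\cap(x\cup z)$. If the common join is $E$, then this set contains $p$ and $q$. Otherwise it equals $x\cup y$. In both cases $x\vee(y\wedge z)=x\vee y$.

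Let $X=\{\{1,p\},\{2,p\}\}$ and $Y=\{\{1,q\},\{2,q\}\}$. All four joins are equal to $E$, and the table of meets is
$$\begin{pmatrix}\{1\}&\emptyset\\ \emptyset&\{2\}\end{pmatrix}.$$
Let $\alpha$ and $\beta$ be the indicator functions of $X$ and $Y$, and let $\gamma=\delta=1$. No row or column of the table is constant, so $\alpha(A)\beta(B)\leq 1$ for every tight pair $(A,B)$. However,
$$\alpha(X)\beta(Y)=4>3=\gamma(X\vee Y)\delta(X\wedge Y).$$
Thus Theorem~\ref{thm_four} fails for join-semidistributive lattices. By duality, it fails for meet-semidistributive lattices as well.
\end{example}

\section{The FKG and Holley inequalities}\label{sec_FKG}

Throughout this section, lattices are finite. A weight $\lambda$ satisfies the \emph{corner inequalities} if
\begin{equation}\label{eqn_corner}
\lambda(S)\lambda(T)\leq\lambda(u)\lambda(v)
\end{equation}
for every corner $(u;s,t)$ with top $v$ and sides $S,T$. In a distributive lattice, these are the familiar inequalities $\lambda(s)\lambda(t)\leq\lambda(u)\lambda(v)$ on the squares of the Hasse diagram.

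\subsection{A local criterion}

The main result of this section says that the corner inequalities govern positive association.

\begin{theorem}\label{thm_FKG}
Let $\lambda$ be a strictly positive weight on a finite semidistributive lattice $L$. The following are equivalent.
\begin{enumerate}
\item The weight $\lambda$ is setwise log-supermodular.
\item The restriction of $\lambda$ to every sublattice of $L$ is positively associated.
\item The restriction of $\lambda$ to every interval of $L$ is positively associated.
\item The weight $\lambda$ satisfies the corner inequalities.
\end{enumerate}
\end{theorem}

For the implication from (4) to (1), we factor a tight pair through two smaller intervals. This device is due to Mayers, McConville, and Thummar \cite[Lemma 5.3]{MMT}, and we prove it in the form that we need.

\begin{lemma}\label{lem_factor}
Let $(A,B)$ be a tight pair in a finite semidistributive lattice, with meet $u$ and join $v$. After possibly exchanging $A$ and $B$, one of the following holds.
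\begin{enumerate}
\item[(a)] We have $A=\{u\}$ and $B=\{v\}$.
\item[(b)] There is a corner $(u;s,t)$ with top $v$ whose sides satisfy $A\subseteq S$ and $B\subseteq T$.
\item[(c)] There are nonempty sets $C$ and $D$ with
$$A\vee D\subseteq C,\quad A\wedge D=\{u\},\quad C\vee B=\{v\},\quad C\wedge B\subseteq D,$$
such that each of $A\cup D$ and $C\cup B$ lies in a proper subinterval of $[u,v]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $a_0=\bigwedge A$, $a_1=\bigvee A$, $b_0=\bigwedge B$, and $b_1=\bigvee B$. By Lemma~\ref{lem_tight}, we have $a_0\vee b_0=v$ and $a_1\wedge b_1=u$.

If $a_0=u$, then $b_0=v$. Hence $B=\{v\}$ and $A=A\wedge B=\{u\}$, so (a) holds. The case $b_0=u$ is symmetric. We may therefore choose elements $s\leq a_0$ and $t\leq b_0$ that cover $u$. They are distinct because $a_1\wedge b_1=u$. Let $w=s\vee t$.

Suppose that $w=v$. Every element of $A$ lies above $s$ but not above $t$, and every element of $B$ lies above $t$ but not above $s$. Hence (b) holds.

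Suppose instead that $w<v$. If $w\vee a_1=w\vee b_1=v$, then join-semidistributivity gives $v=w\vee(a_1\wedge b_1)=w$, a contradiction. By symmetry, we may assume that $c=w\vee a_1<v$. Define the nonempty intervals
$$C=[a_0\vee t,\ c]\qquad\text{and}\qquad D=[t,\ b_1\wedge c].$$
For $a\in A$ and $d\in D$, we have
$$a_0\vee t\leq a\vee d\leq c\qquad\text{and}\qquad u\leq a\wedge d\leq a_1\wedge b_1=u.$$
For $x\in C$ and $b\in B$, we have
$$v=a_0\vee b_0\leq x\vee b\leq v\qquad\text{and}\qquad t\leq x\wedge b\leq c\wedge b_1.$$
Since $A\cup D\subseteq[u,c]$ and $C\cup B\subseteq[t,v]$, we obtain (c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_FKG}]
Assume (1), and let $F$ and $G$ be order filters of a sublattice $K$. Then $F\vee G\subseteq F\cap G$ and $F\wedge G\subseteq K$, so (\ref{eqn_filters}) holds for $P=K$. This proves (2). Since intervals are sublattices, (2) implies (3).

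Assume (3), and consider a corner $(u;s,t)$ with top $v$ and sides $S,T$. Apply (\ref{eqn_filters}) to the order filters $S\cup\{v\}$ and $T\cup\{v\}$ of $[u,v]$. By Lemma~\ref{lem_corner}, the result is
$$\big(\lambda(S)+\lambda(v)\big)\big(\lambda(T)+\lambda(v)\big)\leq\lambda(v)\big(\lambda(u)+\lambda(S)+\lambda(T)+\lambda(v)\big),$$
which simplifies to (\ref{eqn_corner}). Thus (3) implies (4).

We prove that (4) implies (1) by induction on $|L|$. A corner of an interval of $L$ is a corner of $L$ with the same top and sides. By induction, $\lambda$ is therefore setwise log-supermodular on every proper interval. By Theorem~\ref{thm_four}, it suffices to prove that
$$\lambda(A)\lambda(B)\leq\lambda(u)\lambda(v)$$
for each tight pair $(A,B)$ with meet $u$ and join $v$. We consider the three cases of Lemma~\ref{lem_factor}. In case (a) the two sides are equal. In case (b) the inequality follows from (\ref{eqn_corner}). In case (c) the induction hypothesis gives
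$$\lambda(A)\lambda(D)\leq\lambda(C)\lambda(u)\qquad\text{and}\qquad\lambda(C)\lambda(B)\leq\lambda(v)\lambda(D).$$
Multiplying these and dividing by $\lambda(C)\lambda(D)>0$ completes the proof.
\end{proof}

\begin{example}
Let $L$ be the lattice of the seven sets $\emptyset,1,3,12,13,23,123$, ordered by inclusion. One checks directly that it is meet-semidistributive. It is not join-semidistributive, since $13\vee 12=13\vee 23=123$ and $12\wedge 23=\emptyset$.

The lattice has three corners, and all of their sides are singletons. Hence the constant weight $1$ satisfies the corner inequalities. The order filters $\{3,13,23,123\}$ and $\{1,12,13,123\}$ have two common elements, and $4\cdot 4>2\cdot 7$. So this weight is not positively associated, and one semidistributive law does not suffice in Theorem~\ref{thm_FKG}.
\end{example}

We also obtain two forms of Holley's inequality.

\begin{corollary}\label{cor_holley}
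Let $\mu$ and $\nu$ be probability measures on a finite semidistributive lattice $L$. Each of the following conditions implies that $\mu$ dominates $\nu$.
\begin{enumerate}
\item For every tight pair $(A,B)$ with meet $u$ and join $v$, we have $\mu(A)\nu(B)\leq\mu(v)\nu(u)$.
\item Both measures are strictly positive, the ratio $\mu/\nu$ is increasing, and at least one of $\mu$ and $\nu$ satisfies the corner inequalities.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $F$ be an order filter. Under the first condition, Theorem~\ref{thm_four} applies with $\alpha=\gamma=\mu$ and $\beta=\delta=\nu$. Since $L\vee F\subseteq F$, it gives
$$\nu(F)=\mu(L)\nu(F)\leq\mu(L\vee F)\nu(L\wedge F)\leq\mu(F).$$

Under the second condition, one of the two measures is positively associated by Theorem~\ref{thm_FKG}. If it is $\nu$, apply the definition of positive association to $\mu/\nu$ and the indicator function of $F$. If it is $\mu$, use the increasing function $-\nu/\mu$ in place of $\mu/\nu$. In both cases the result is $\nu(F)\leq\mu(F)$.
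\end{proof}

\subsection{Posets of regions}

Let $\Acal$ be a simplicial hyperplane arrangement with a fixed base region. The \emph{poset of regions} orders the regions of $\Acal$ by inclusion of the sets of hyperplanes that separate them from the base region. It is a lattice \cite{BEZ}, and it is semidistributive \cite{Reading}. The regions containing a given face of codimension $2$ form an interval whose Hasse diagram is a cycle; see \cite{ReadingChapter}. Deleting the minimum and maximum of this interval leaves two chains.

\begin{corollary}\label{cor_regions}
Let $\lambda$ be a strictly positive weight on the poset of regions of a simplicial arrangement. Suppose that $\lambda(S)\lambda(T)\leq\lambda(u)\lambda(v)$ for every face of codimension $2$, where $[u,v]$ is the interval of regions containing the face and $S,T$ are its two chains. Then $\lambda$ is positively associated.
\end{corollary}

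\begin{proof}
Let $(u;s,t)$ be a corner. Since $u$ is a simplicial cone, its walls shared with $s$ and $t$ meet in a face of codimension $2$. In the cycle of regions around this face, both neighbors of $u$ lie above $u$. Hence $u$ is the minimum of the corresponding interval, $s\vee t$ is its maximum, and its two chains are the sides of the corner. The result now follows from Theorem~\ref{thm_FKG}.
\end{proof}

\subsection{A family of weights}

We close by exhibiting weights that satisfy the corner inequalities on every finite semidistributive lattice. Further examples may then be produced with Corollary~\ref{cor_tilt}. For $x\in L$, let $\rho(x)$ be the number of elements $y\in L$ with $y\leq x$.

\begin{proposition}\label{prop_golden}
Let $q>0$. The weight $\lambda(x)=q^{\rho(x)}$ is positively associated on every finite semidistributive lattice if and only if $q\geq(3+\sqrt5)/2$.
\end{proposition}

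The proof uses the following estimate. For a finite lattice $K$ and $x\in K$, let $e_K(x)$ be the number of elements $y\in K$ with $y\not\leq x$, and put $\sigma(K)=\sum_{x\in K}q^{-e_K(x)}$.

\begin{lemma}\label{lem_sum}
If $q\geq 2$ and $K$ is a finite join-semidistributive lattice, then $\sigma(K)\leq q/(q-1)$.
\end{lemma}

\begin{proof}
We use induction on $|K|$. The case $|K|=1$ is clear. Otherwise, let $m$ be an element covered by the maximum $\hat 1$, and let $j$ be the meet of all elements not below $m$. By (\ref{eqn_SD}), we have $j\vee m=\hat1$. Hence $K$ is the disjoint union of $K_0=[\hat0,m]$ and $K_1=[j,\hat1]$. Let $n=|K_1|$.

For $x\in K_0$ we have $e_K(x)=n+e_{K_0}(x)$. For $x\in K_1\setm\{\hat1\}$ we have $m\not\leq x$, so $e_K(x)\geq 1+e_{K_1}(x)$. Therefore
$$\sigma(K)\leq 1+\frac{\sigma(K_1)-1}{q}+\frac{\sigma(K_0)}{q^n}.$$
By induction, the right side is at most $1+1/(q-1)$ if $n=1$, and at most $1+2/(q(q-1))$ if $n\geq2$. Both bounds are at most $q/(q-1)$.
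\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_golden}]
Suppose that $q\geq(3+\sqrt5)/2$, so that $q\leq(q-1)^2$. Consider a corner $(u;s,t)$ with top $v$ and sides $S,T$. By Lemma~\ref{lem_corner}, the sides are intervals, and their maxima $a$ and $b$ satisfy $a\wedge b=u$. Since $v$ lies above $a$ and $b$ and below neither, we have
$$\rho(a)+\rho(b)\leq\rho(u)+\rho(v)-1.$$
For $x\in S$ we have $\rho(x)\leq\rho(a)-e_S(x)$, and similarly for $T$. Lemma~\ref{lem_sum} now gives
$$\lambda(S)\lambda(T)\leq q^{\rho(a)+\rho(b)}\sigma(S)\sigma(T)\leq\frac{q}{(q-1)^2}\,\lambda(u)\lambda(v)\leq\lambda(u)\lambda(v).$$
By Theorem~\ref{thm_FKG}, the weight $\lambda$ is positively associated.

Conversely, let $L$ be obtained from two disjoint $n$-element chains $S$ and $T$ by adding a minimum $u$ and a maximum $v$. This lattice is semidistributive, and
$$\frac{\lambda(S)\lambda(T)}{\lambda(u)\lambda(v)}=\frac{(1+q^{-1}+\cdots+q^{-(n-1)})^2}{q}.$$
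As $n\to\infty$, this ratio tends to infinity if $q\leq 1$, and it tends to $q/(q-1)^2>1$ if $1<q<(3+\sqrt5)/2$. In either case the order filters $S\cup\{v\}$ and $T\cup\{v\}$ violate (\ref{eqn_filters}) for large $n$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AD}
R.~Ahlswede and D.~E. Daykin.
An inequality for the weights of two families of sets, their unions and intersections.
\emph{Z. Wahrsch. Verw. Gebiete}, 43:183--185, 1978.

\bibitem{BEZ}
A.~Bj\"orner, P.~H. Edelman, and G.~M. Ziegler.
Hyperplane arrangements with a lattice of regions.
\emph{Discrete Comput. Geom.}, 5:263--288, 1990.

\bibitem{CEL}
M.~Cuntz, S.~Elia, and J.-P. Labb\'e.
Congruence normality of simplicial hyperplane arrangements via oriented matroids.
\emph{Ann. Comb.}, 26:1--85, 2022.

\bibitem{Daykin}
D.~E. Daykin.
A lattice is distributive iff $|A||B|\leq|A\vee B||A\wedge B|$.
\emph{Nanta Math.}, 10:58--60, 1977.

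\bibitem{DIRRT}
L.~Demonet, O.~Iyama, N.~Reading, I.~Reiten, and H.~Thomas.
Lattice theory of torsion classes: beyond $\tau$-tilting theory.
\emph{Trans. Amer. Math. Soc. Ser. B}, 10:542--612, 2023.

\bibitem{FKG}
C.~M. Fortuin, P.~W. Kasteleyn, and J.~Ginibre.
Correlation inequalities on some partially ordered sets.
\emph{Comm. Math. Phys.}, 22:89--103, 1971.

\bibitem{FJN}
R.~Freese, J.~Je\v{z}ek, and J.~B. Nation.
\emph{Free Lattices}.
Mathematical Surveys and Monographs 42. American Mathematical Society, 1995.

\bibitem{Holley}
R.~Holley.
Remarks on the FKG inequalities.
\emph{Comm. Math. Phys.}, 36:227--231, 1974.

\bibitem{JK}
B.~J\'onsson and J.~E. Kiefer.
Finite sublattices of a free lattice.
\emph{Canad. J. Math.}, 14:487--497, 1962.

\bibitem{MMT}
N.~W. Mayers, T.~McConville, and T.~Thummar.
Correlation inequalities over congruence-uniform lattices.
arXiv:2612.36052, 2026.

\bibitem{Reading}
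N.~Reading.
Lattice and order properties of the poset of regions in a hyperplane arrangement.
\emph{Algebra Universalis}, 50:179--205, 2003.

\bibitem{ReadingChapter}
N.~Reading.
Lattice theory of the poset of regions.
In \emph{Lattice Theory: Special Topics and Applications}, volume 2, pages 399--487. Birkh\"auser, 2016.

\end{thebibliography}

\end{document}
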